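\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Mod 2 Seiberg--Witten invariants as Euler numbers]{The mod 2 Seiberg--Witten invariants of spin structures as Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Baraglia's theorem evaluating the mod $2$ Seiberg--Witten invariants of a spin structure on a closed $4$-manifold with $b_+>0$. Every case is covered, including $b_+=1,2$ and the simple type statement. The same argument gives his formula for spin families with $b_1=0$.

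We exhibit the moduli space as the zero locus of a section over the quotient of a sphere bundle by $Pin(2)$, so that its homology class is an Euler class. No gluing theorem, localisation theorem or previously known Seiberg--Witten invariant is needed.
\end{abstract}

\maketitle

\section{Introduction}

For a spin structure the Seiberg--Witten equations have $Pin(2)$-symmetry, and this symmetry is strong enough to dictate the parity of the Seiberg--Witten invariants. Instances were found in \cite{ms,rs,bau,li}, and the general answer was obtained by Baraglia \cite{bar}. He constructs a $Pin(2)$-equivariant refinement of the invariant, proves a connected sum formula for it by localisation, and computes it by adding copies of $K3$ and $\overline{K3}$. For $b_+=1,2$ he also needs a Real Fourier--Mukai transform and the known invariants of a hyperelliptic surface and a Kodaira surface.

In this paper we reach the same answer by applying a straight-line homotopy to the monopole map and evaluating the resulting Euler class.

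\subsection{Main results}

Let $X$ be a closed, connected, oriented, smooth $4$-manifold with $b_+(X)>0$ and let $\s$ be a spin structure on $X$. The spin connection identifies the Picard torus of $\s$ with $T_X=H^1(X;\R)/H^1(X;\Z)$. Let $x$ be the first Chern class of the base point fibration over the moduli space. Pushing its powers forward to $T_X$ gives the mod $2$ Seiberg--Witten invariants
\[
SW_{X,\s}(x^m)\in H^{2m+b_+(X)+1+\sigma(X)/4}(T_X;\Z_2),\qquad m\ge 0.
\]
When $b_+(X)=1$ we use either of the two chambers.

Let $D$ be the index of the family of Dirac operators over $T_X$. Its Segre classes $s_i(D)$ are the components of $c(D)^{-1}$, and $s_i(D)=0$ for $i<0$. Classes $a_1,\dots,a_k\in H^1(X;\Z)=H_1(T_X;\Z)$ have a product $a_1\wedge\dots\wedge a_k\in H_k(T_X;\Z)$. They also determine a homotopy class of maps $X\to (S^1)^k$. A regular fibre of such a map is normally framed and so inherits a spin structure. For $k=2,3$ we write $q^k_\s(a_1,\dots,a_k)\in\Z_2$ for the mod $2$ index \cite{as} of this spin surface or spin $1$-manifold.

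\begin{theorem}[Baraglia {\cite[Theorem 1.1]{bar}}]\label{thm:main}
The class $SW_{X,\s}(x^m)$ vanishes whenever $m>0$. For $m=0$ the following hold mod $2$, with $a_i\in H^1(X;\Z)$ arbitrary.
\begin{itemize}
\item[(1)] If $b_+(X)=1$, then $\langle SW_{X,\s}(1),a_1\wedge a_2\rangle=q^2_\s(a_1,a_2)$.
\item[(2)] If $b_+(X)=2$, then $\langle SW_{X,\s}(1),a_1\wedge a_2\wedge a_3\rangle=q^3_\s(a_1,a_2,a_3)$.
\item[(3)] If $b_+(X)=3$, then $SW_{X,\s}(1)=s_{2+\sigma(X)/8}(D)$.
\item[(4)] If $b_+(X)>3$, then $SW_{X,\s}(1)=0$.
\end{itemize}
\end{theorem}

In cases (1) and (2) the signature is zero (Lemma \ref{lem:small}), so these formulas determine $SW_{X,\s}(1)$.

Case (3) goes back to Morgan--Szab\'o \cite{ms} for homotopy $K3$ surfaces and to Ruberman--Strle \cite{rs} for homology tori. Bauer \cite{bau} and Li \cite{li} proved (4) for zero-dimensional moduli spaces, by showing that the parity depends only on the source and target of the monopole map. Li's argument, which builds on Furuta--Kametani--Matsue--Minami \cite{fkmm}, uses zero sets of linear homotopies, and our Lemma \ref{lem:euler} is a variant of it. Recently Adachi \cite{ad} gave another proof for $b_+(X)\ge3$, using an antilinear symmetry of the determinant line of the $K$-theoretic invariant. That proof does not treat $b_+(X)=1,2$.

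Our method also gives Baraglia's formula for families.

\begin{theorem}[Baraglia \cite{bar}]\label{thm:fam}
Let $E\to B$ be a smooth family of spin $4$-manifolds over a closed manifold, with fibre $X$ satisfying $b_1(X)=0$. Let $D$ be its Dirac index and $H^+\to B$ its bundle of self-dual harmonic forms. In any chamber $\eta$, the mod $2$ families invariants satisfy
\[
SW^\eta_E(x^{2m})=w_{b_+(X)-3}(H^+)\,s_{2m+2+\sigma(X)/8}(D).
\]
\end{theorem}

We do not consider families with $b_1(X)>0$, which are also studied in \cite{bar}.

\subsection{Outline of the proof}

\begin{itemize}
\item[(1)] Charge conjugation $j$ sends a harmonic perturbation $\eta$ to $-\eta$, so it preserves the \emph{line} $\R\eta$. We delete the component of the monopole map along this line. The zero set of what remains, divided by $Pin(2)$, is exactly one copy of the moduli space.
\item[(2)] The moduli space is therefore dual to an Euler class. This class contains the factor $u^{b_+(X)-1}$, where $u$ generates $H^1(BPin(2);\Z_2)$. Since $u^3=0$, cases (3) and (4) follow at once.
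\item[(3)] In cases (1) and (2) the Euler number is a spin bordism invariant of the map $X\to(S^1)^k$. So is $q^k_\s$, and it is enough to compare them on a flat torus.
\item[(4)] For even $m>0$ the vanishing follows from Wu's formula. For odd $m$ it follows from the integral version of step (2).
\end{itemize}

As far as we know, evaluating the invariant by steps (1)--(3) is new. Several ingredients are not. The classes $\hat s_{2i}$ below are the equivariant Segre classes of \cite{bar}. Furuta and Kametani \cite{fk} had already expressed the torsion part of $D$ through $KO$-theoretic push-forwards. Step (4) follows the strategy of \cite{bar}, with direct arguments in place of the wall-crossing and Steenrod square formulas of \cite{bk}; the fact that the moduli space is spin appears in \cite{sas}.

\subsection{Structure of the paper}

Section \ref{sec:mono} states the standard facts about the monopole map that we use. Section \ref{sec:euler} identifies the moduli space with an Euler class and evaluates it. Theorem \ref{thm:main} is proved in Section \ref{sec:spin} and Theorem \ref{thm:fam} in Section \ref{sec:fam}.

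\section{The monopole map over a torus}\label{sec:mono}

Write $G=Pin(2)=S^1\cup jS^1$, $b=b_+(X)$ and $d=-\sigma(X)/8$. Cohomology has $\Z_2$-coefficients unless we say otherwise, $e$ denotes the Euler class, and $S(\,\cdot\,)$ denotes the unit sphere bundle. Let $\widetilde\R$ be the sign representation of $G/S^1$. The group $G$ acts on a torus through $G/S^1$, with $j$ acting as $-1$. A \emph{Quaternionic bundle} is a complex bundle with an antilinear lift of $j$ whose square is $-1$. It is a $G$-bundle, with $S^1$ acting by scalars. Over a torus its complex rank is even, because the origin is fixed. We write $KH$ for the Grothendieck group of such bundles.

The only input from gauge theory is the finite-dimensional approximation of Bauer and Furuta \cite{bf}, in the following form. For the $G$-equivariance see \cite[\S2]{bau} or \cite[\S3]{li}, and for the last sentence see \cite[\S\S2--3]{bk}.

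\begin{theorem}\label{thm:bf}
There are Quaternionic bundles $V\neq0$ and $V'$ over $T_X$ with $V-V'=D$, a real representation $U$ of $G/S^1$, and a fibre-preserving $G$-map
\[
f:S(V\oplus U)\to S(V'\oplus H^+\oplus U),\qquad H^+\cong\widetilde\R^{\,b},
\]
such that $f(0,\xi)=(0,0,\xi)$ for $\xi\in S(U)$. Let $\eta\in H^+$ be a unit vector in the chosen chamber, and let $\tau$ be the $S^1$-equivariant Thom class of the constant section $\eta$. Then $SW_{X,\s}(x^m)$ is the integral of $x^mf^*\tau$ along the fibres of $(S(V\oplus U)\setminus S(U))/S^1\to T_X$, where $x$ is the Euler class of the standard representation of $S^1$.
\end{theorem}

(A fibrewise one-point compactification is the unit sphere bundle of the sum with a trivial line. We have absorbed that line into $U$.) The complex rank of $D$ is $d$, so $d$ is even.

Fix any $a_1,\dots,a_k\in H^1(X;\Z)$. The equivariant map $t\mapsto\sum t_ia_i$ from $T^k=\R^k/\Z^k$ to $T_X$ sends $[T^k]$ to $a_1\wedge\dots\wedge a_k$, and such classes span $H_k(T_X)$. \emph{From now on $V,V',D$ and $f$ denote the pullbacks to $T^k$.}

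The group $G$ acts freely on $Y=S(V\oplus U)\setminus S(U)$, and $f^{-1}(\pm\eta)$ is a compact subset of $Y$. After a small equivariant perturbation in $Y$, we may therefore assume that $f$ is smooth near this set and transverse to $\pm\eta$. Fibre integration commutes with pullback, so
\begin{equation}\label{equ:sw}
\langle SW_{X,\s}(x^m),a_1\wedge\dots\wedge a_k\rangle=\int_{\M}x^m,\qquad \M=f^{-1}(\eta)/S^1.
\end{equation}
Here $\M$ is a closed manifold of dimension $k+2d-b-1$.

The families index theorem \cite{as} gives $ch(D)=\int_X e^{\sum a_i\,dt_i}\hat A(X)$, that is,
\begin{equation}\label{equ:ch}
ch(D)=d+\sum_{i_1<i_2<i_3<i_4}\langle a_{i_1}a_{i_2}a_{i_3}a_{i_4},[X]\rangle\,dt_{i_1}dt_{i_2}dt_{i_3}dt_{i_4}.
\end{equation}
Since $H^*(T^k;\Z)$ has no torsion, $c_1(D)=0$ and $s_2(D)$ is the sum in \eqref{equ:ch}.

\section{An Euler class formula for the moduli space}\label{sec:euler}

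Define $\rho:Y\to S(V)$ by $\rho(\phi,\xi)=\phi/|\phi|$. This exhibits $Y$ as the open unit disc bundle of $U$ over $S(V)$. Any $G$-vector bundle on the base descends to the closed manifolds $S(V)/G$ and $\mathbb P(V)=S(V)/S^1$, and we keep the same name for it there.

\begin{lemma}\label{lem:euler}
Let $W$ be a $G$-vector bundle on the base and $g:S(V\oplus U)\to W\oplus U$ a fibre-preserving $G$-map with $g(0,\xi)=(0,\xi)$. Suppose that $g$ is smooth near $Z=g^{-1}(0)$ and transverse to zero. Then $\rho_*[Z/G]$ is Poincar\'e dual to $e(W)$ in $S(V)/G$. If $W$, $U$ and the base are oriented, then $\rho_*[Z/S^1]$ is, up to sign, dual to the integral Euler class of $W$ in $\mathbb P(V)$.
\end{lemma}

\begin{proof}
Choose an equivariant section $h$ of $W$ over $S(V)$ transverse to zero, which is possible as the action is free. Put
\[
g'(\phi,\xi)=\bigl(|\phi|\,h(\phi/|\phi|),\ \xi\bigr),\qquad g'(0,\xi)=(0,\xi).
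\]
Then $g'$ cuts out $h^{-1}(0)\subset S(V)$ transversally. The linear homotopy from $g$ to $g'$ is constant and nowhere zero on $S(U)$, so its zero set is a compact subset of $Y\times[0,1]$. As $G$ acts freely there, a small equivariant perturbation fixing the ends makes this zero set a compact cobordism from $Z$ to $h^{-1}(0)$. Divide it by $G$, or by $S^1$, and apply $\rho$. In the second case the cobordism is oriented, being a regular zero set of an oriented bundle over an oriented manifold.
\end{proof}

Let $H_0\cong\widetilde\R^{\,b-1}$ be the orthogonal complement of $\eta$ in $H^+$, and let
\[
g:S(V\oplus U)\to V'\oplus H_0\oplus U
\]
be $f$ with its $\eta$-component deleted. The line $\R\eta$ is $G$-invariant, so $g$ is a $G$-map. Since $f$ takes values in unit vectors, $g$ is transverse to zero and its zero set is $Z=f^{-1}(\eta)\sqcup f^{-1}(-\eta)$. The two pieces are exchanged by $j$. Hence
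\begin{equation}\label{equ:key}
Z/G=\M,\qquad Z/S^1=\M\sqcup j\M,
\end{equation}
and Lemma \ref{lem:euler} says that \emph{$\rho_*[\M]$ is dual to $e(V'\oplus H_0)$ in $S(V)/G$.}

To evaluate this class, recall that $BG$ is an $\mathbb{RP}^2$-bundle over $\mathbb{HP}^\infty$, so that
\[
H^*_G(pt)=\Z_2[u,z]/(u^3),\qquad u=e(\widetilde\R),\quad z=e(\mathbb H).
\]
Restriction to $S^1$ sends $u$ to $0$ and $z$ to $x^2$. Let $y_i\in H^1_G(T^k)$ be dual to the invariant hypersurface $\{t_i=0\}$. Its normal bundle is $\widetilde\R$, so $y_i$ restricts to $u$ on it and $y_i^2=uy_i$. By Leray--Hirsch,
\[
H^*_G(T^k)=R[z],\qquad R=\Z_2[u,y_1,\dots,y_k]/(u^3,\ y_i^2+uy_i).
\]
We have $R/(u)=H^*(T^k)$. The ring $R$ vanishes above degree $k+2$, and in that degree it is spanned by $\omega=u^2y_1\cdots y_k$. Let $\lambda:R\to\Z_2$ be the coefficient of $\omega$.

If $V$ has complex rank $2n$, then $e(V)\in R[z]$ has degree $4n$ and restricts to $z^n$ at the origin. So it is monic of degree $n$ in $z$, and is invertible in $R[z,z^{-1}]$. Define $\hat s_{2i}(D)\in R$, of degree $4i$, by
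\begin{equation}\label{equ:segre}
\frac{e(V')}{e(V)}=\sum_{i\ge0}\hat s_{2i}(D)\,z^{-i-d/2},
\end{equation}
and put $\hat s_{2i}=0$ for $i<0$. Euler classes are multiplicative and $\hat s_0=1$. Thus $\hat s_{2i}(D)$ depends only on $D\in KH(T^k)$, and $\hat s_2$ is additive. Restriction to $S^1$ turns the left side of \eqref{equ:segre} into $\sum_i s_i(D)x^{-i-d}$, so $\hat s_{2i}(D)$ reduces to $s_{2i}(D)$ modulo $u$.

\begin{proposition}\label{prop:formula}
We have $\langle SW_{X,\s}(1),a_1\wedge\dots\wedge a_k\rangle=\lambda\bigl(u^{b-1}\hat s_{2-d}(D)\bigr)$.
\end{proposition}

\begin{proof}
By \eqref{equ:sw}, \eqref{equ:key} and Lemma \ref{lem:euler}, the left side is $\int_{S(V)/G}u^{b-1}e(V')$. As $e(V)$ is monic, the Gysin sequence gives
\begin{equation}\label{equ:gysin}
H^*(S(V)/G)=R[z]/(e(V)),
\end{equation}
whose top class is $\omega z^{n-1}$. Division with remainder then shows that the integral of any $\theta\in R[z]$ is the coefficient of $\omega z^{-1}$ in $\theta/e(V)$. Now use \eqref{equ:segre}.
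\end{proof}

\section{The invariants of a spin structure}\label{sec:spin}

\subsection{Case $b_+(X)\ge3$}

\begin{proof}[Proof of Theorem \ref{thm:main}, (3) and (4)]
Apply Proposition \ref{prop:formula}. If $b>3$, then $u^{b-1}=0$. If $b=3$, then multiplication by $u^2$ kills all multiples of $u$, so
\[
\lambda\bigl(u^2\hat s_{2-d}(D)\bigr)=\langle s_{2-d}(D),[T^k]\rangle,
\]
and $2-d=2+\sigma(X)/8$.
\end{proof}

\subsection{Case $b_+(X)=1$ or $2$}

The next lemma is well known. The first half of its proof is in the spirit of Kronheimer's approach to Donaldson's Theorems B and C (see \cite{fur}).

\begin{lemma}\label{lem:small}
If $b\le2$, then $\sigma(X)=0$ and $ch(D)=0$.
\end{lemma}

\begin{proof}
Take $k=0$, so that $V=\mathbb H^n$ and $V'=\mathbb H^{n'}$. Lemma \ref{lem:euler}, applied to the nowhere zero map $f$ itself, gives $e(V'\oplus H^+)=0$ on $S(V)/G$. By \eqref{equ:gysin} this says $u^bz^{n'}=0$ in $\Z_2[u,z]/(u^3,z^n)$. Hence $n'\ge n$, that is, $\sigma(X)\ge0$. But $\sigma(X)=-8d$ and $\sigma(X)\le b\le2$, so $\sigma(X)=0$.

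If $\langle a_1a_2a_3a_4,[X]\rangle>0$ for some $a_i\in H^1(X;\Z)$, then $a_1a_2+a_3a_4$, $a_1a_3+a_4a_2$ and $a_1a_4+a_2a_3$ are orthogonal classes of positive square, contrary to $b\le2$. So all quadruple products vanish, and \eqref{equ:ch} gives $ch(D)=0$ for every $k$.
\end{proof}

Let $A^k=(S^1)^k$, and regard $T^k$ as the space of flat line bundles on $A^k$. Given a closed spin $4$-manifold $N$ and a map $F:N\to A^k$, twist the Dirac operator of $N$ by the pullbacks of these line bundles. This family has an index $D(N,F)\in KH(T^k)$. When $N=X$ and $F$ represents $(a_1,\dots,a_k)$, it is our class $D$. We use two classical facts.
\begin{itemize}
\item[(a)] The families index is a bordism invariant: $(N,F)\mapsto D(N,F)$ defines a homomorphism $\Omega_4^{Spin}(A^k)\to KH(T^k)=KR^{-4}(T^k)$. (This is Rosenberg's index for the group $\Z^k$; see \cite{ro1,ro2}.)
\item[(b)] For $l=1,2$ the mod $2$ index is an isomorphism $\Omega_l^{Spin}\to\Z_2$, and the generator is $A^l$ with its Lie group spin structure \cite{mil,as}.
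\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}, (1) and (2)]
Let $k=b+1\in\{2,3\}$. Define two homomorphisms $\nu,q:\Omega_4^{Spin}(A^k)\to\Z_2$ by
\[
\nu(N,F)=\lambda\bigl(u^{k-2}\hat s_2(D(N,F))\bigr),\qquad q(N,F)=\text{mod $2$ index of a regular fibre of $F$}.
\]
They are well defined and additive by (a), (b) and the additivity of $\hat s_2$. Since $d=0$ by Lemma \ref{lem:small}, Proposition \ref{prop:formula} reduces us to proving $\nu=q$.

Iterate the splitting $\Omega^{Spin}_*(A\times S^1)=\Omega^{Spin}_*(A)\oplus\Omega^{Spin}_{*-1}(A)$ and use (b). This shows that $\Omega_4^{Spin}(A^k)$ is generated by the maps with image in a coordinate subtorus $A^{k-1}$, together with the projection $A^4\to A^k$, where $A^4$ has its Lie group spin structure.

Suppose that $F$ has image in $A^{k-1}$. Then $q=0$, because a generic fibre is empty. Also $D(N,F)$ is pulled back from $T^{k-1}$, whose ring $R$ vanishes in degree $k+2$. So $\nu=0$.

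For the projection we have $q=1$ by (b). To find $\nu$, first consider $D_0=D(A^4,\mathrm{id})\in KH(T^4)$. On the flat torus, twisted harmonic spinors are parallel, so the twisted Dirac operator is invertible for every $t\ne0$. Hence $D_0=V_0-V_0'$, where $V_0$ and $V_0'$ have the same complex rank $2n$ and are equivariantly isomorphic over $T^4\setminus\{0\}$. The class $e(V_0')-e(V_0)$ thus vanishes on $T^4\setminus\{0\}$. By the Thom isomorphism it is the product of $y_1y_2y_3y_4$, the class dual to the origin, with an element of $H^{4n-4}_G(pt)=\Z_2z^{n-1}$. By \eqref{equ:segre},
\[
\hat s_2(D_0)=\varepsilon\,y_1y_2y_3y_4\quad\text{for some }\varepsilon\in\Z_2.
\]
Reducing modulo $u$ and applying \eqref{equ:ch} to $A^4$ gives $\varepsilon=1$. The index for the projection $A^4\to A^k$ is the restriction of $D_0$ to $T^k=\{t_{k+1}=\dots=t_4=0\}$, where $y_{k+1},\dots,y_4$ all become $u$. Therefore
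\[
\nu=\lambda(u^{k-2}\cdot u^{4-k}y_1\cdots y_k)=\lambda(\omega)=1. \qedhere
\]
\end{proof}

\subsection{Positive powers of $x$}

\begin{proof}[Proof of Theorem \ref{thm:main} for $m>0$]
By \eqref{equ:sw}, we must show that $\int_\M x^m$ is even when $\dim\M=k+2d-b-1=2m$.

Suppose that $m$ is even. Let $L$ be the line bundle with $c_1(L)=x$. Up to trivial summands, the tangent bundle of $Y/S^1$ is $V\otimes L$ and the normal bundle of $\M$ is $V'\otimes L$. So $T\M$ is stably $D\otimes L$, which gives $w_1(\M)=0$ and $w_2(\M)=c_1(D)+dx=0$. By Wu's formula $Sq^2$ vanishes on $H^{2m-2}(\M)$. Hence $x^m=(m-1)x^m=Sq^2(x^{m-1})=0$.

Suppose that $m$ is odd, and work with integer coefficients. Orient $T^k$, $U$ and $H_0$, and orient $Z/S^1=\M\sqcup j\M$ as the zero set of $g$. The effect of $j$ on this orientation is the product of four signs:
\begin{itemize}
\item $(-1)^k$ from $T^k$;
\item $-1$ from the fibre $\mathbb{CP}^{2n-1}$ of $\mathbb P(V)$, on which $j$ is antiholomorphic;
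\item $+1$ from $V'$, on which $j$ is antilinear and whose complex rank is even;
\item $(-1)^{b-1}$ from $H_0$.
\end{itemize}
The signs from the two copies of $U$ cancel. The product is $(-1)^{k+b}$, which is $-1$ because $\dim\M$ is even. Also $j^*x^m=(-x)^m=-x^m$. So $\M$ and $j\M$ contribute equally to $\int_{Z/S^1}x^m$, and Lemma \ref{lem:euler} gives
\[
2\int_\M x^m=\pm\int_{\mathbb P(V)}x^m\,e(V'\oplus H_0).
\]
If $b>1$ the right side is zero, since $H_0$ is a nonzero trivial bundle on $\mathbb P(V)$. If $b=1$, then $V'$ and $V$ have the same rank and Chern classes by Lemma \ref{lem:small}. So $e(V')=e(V)$ on $\mathbb P(V)$, and $e(V)=0$ there because of the tautological section. In both cases $\int_\M x^m=0$.
\end{proof}

\section{The invariants of a spin family}\label{sec:fam}

For a spin family with $b_1(X)=0$, Theorem \ref{thm:bf} holds with $T_X$ replaced by $B$, on which $G$ acts trivially \cite{bk,kkn}. Now $U$ and $H^+$ are vector bundles, $j$ acts as $-1$ on $H^+$, and $\eta$ is a unit section of $H^+$. Lemma \ref{lem:euler} and \eqref{equ:key} hold with the same proofs.

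\begin{proof}[Proof of Theorem \ref{thm:fam}]
The class $z$ restricts to $x^2$ on $\M$. So $SW_E^\eta(x^{2m})$ is the integral of $z^me(H_0)e(V')$ along the fibres of $S(V)/G\to B$. As in Proposition \ref{prop:formula}, now with $R=H^*(B)[u]/(u^3)$, this is the coefficient of $u^2z^{-1}$ in $z^me(H_0)e(V')/e(V)$.

Since $j=-1$ on $H_0$ and $H^+=H_0\oplus\R\eta$, we have $e(H_0)=\sum_iu^iw_{b-1-i}(H^+)$. The actions on $V$ and $V'$ extend to $Sp(1)$, so their Euler classes lie in $H^*(B)[z]$, and therefore $\hat s_{2i}(D)=s_{2i}(D)$. By \eqref{equ:segre} the coefficient is $w_{b-3}(H^+)\,s_{2m+2-d}(D)$.
\end{proof}

\end{document}
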